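\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\Modc}{\mathrm{Mod}_{\Z,K}^{\cong}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\bdr}{\mathrm{BdR}}
\newcommand{\drb}{\mathrm{dRB}}
\newcommand{\an}{\mathrm{an}}
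\newcommand{\et}{\text{\rm\'et}}
\newcommand{\eh}{\text{\rm\'eh}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}

\begin{document}
\title{Periods of 1-motives and the duplication formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andreatta, Barbieri-Viale and
Bertapelle that the Betti--de Rham realization of 1-motives over a field of
algebraic numbers is fully faithful. No transcendence theorem is assumed. The
transcendence argument takes place in a fixed neighbourhood of the origin and
uses the duplication formula, the box principle and the Schwarz lemma in one
variable. We also obtain a direct proof of their period conjecture for motivic
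cohomology in degree one, for singular schemes and all twists.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $K$ be a subfield of $\Qb\subset\C$ and let $\sM$ be a 1-motive over $K$.
Deligne \cite[\S 10.1]{De} attaches to $\sM$ a lattice $T_\Z(\sM)$, a
$K$-vector space $T_\dr(\sM)$ and a period isomorphism
\[T_\Z(\sM)\otimes_\Z\C\cong T_\dr(\sM)\otimes_K\C .\]
These data form the Betti--de Rham realization $T_\bdr(\sM)$. Andreatta,
Barbieri-Viale and Bertapelle proved that $T_\bdr$ is fully faithful
\cite[Thm.~2.7.1 \& Prop.~2.8.1]{ABB}, and this is the key to their period
conjecture for motivic cohomology in degree one. Our aim is to prove their
theorem, integrally and for every such $K$, by a short argument which includes
all the transcendence it needs (see Theorem~\ref{main}).

Two proofs are given in \cite{ABB}. The first shows that a morphism of
realizations respects weights, by a case analysis involving Cartier duality,
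then that it respects Hodge filtrations, and finally that it is algebraic. Its
main input is a theorem of Waldschmidt \cite[Thm.~5.2.1]{Wal}. That theorem
rests on the Schneider--Lang criterion in several variables and on the
uniformization of algebraic groups by entire functions of finite order, which
comes from compactifications and theta functions (see Serre's appendix to
\cite{Wal}). The second proof applies W\"ustholz's analytic subgroup theorem
\cite{Wu} to the graph of the morphism, and so depends on Baker's method and
on multiplicity estimates; it takes the induced map of weight zero parts from
the first proof. Descent from $\Qb$ to $K$ is a further step. The analytic
subgroup theorem also underlies the work of Huber and W\"ustholz \cite{HW}.
For abelian varieties the result was known earlier, from W\"ustholz's theorem
\cite[\S 7.5.3]{An} and from the Schneider--Lang theorem \cite[\S 5]{Bo} (see
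also \cite[\S 3]{BC} and \cite[Rem.~5.5]{KSV}).

We keep the graph of the second proof. Because the periods span the de Rham
realization, we only need to know that a $K$-subspace of a Lie algebra
\emph{spanned} by logarithms of algebraic points is algebraic (see
Theorem~\ref{alg}). This statement is classical: it goes back to Schneider
\cite{Sch} and Lang \cite[Chap.~IV]{La}, and is essentially Waldschmidt's
theorem above. We prove it in full. The frame of the proof, an auxiliary
function whose first non-vanishing derivative is bounded from both sides, is
the usual one of Gel'fond, Schneider and Lang (see \cite{WaI}). Its two
substantial ingredients, however, are replaced by lemmas of a few lines.

In place of the global uniformization we iterate the duplication formula on a
fixed small polydisc (see Lemma~\ref{dup}). The idea that a multiplication
formula controls growth is Poincar\'e's \cite{Po}. It gives a poor exponent,
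but any exponent will do, and it treats all commutative groups alike. In place
of a Schwarz lemma in several variables (cf.\ \cite[Chap.~4]{WaD}) we restrict
a partial derivative to one coordinate line (see Lemma~\ref{line}), much as
one does in Baker's method. The passage to 1-motives then needs neither
filtration, no d\'evissage and no separate descent: the group defined by the
graph is the graph of a homomorphism simply because lattices have no torsion.
Besides Deligne's construction of the realizations, the proof of
Theorem~\ref{main} uses only textbook facts on algebraic groups and
holomorphic functions.

Finally, we deduce the period conjecture of \cite{ABB} in degree one (see
Theorem~\ref{degone}). A cocycle computation on a hypercovering replaces the
motivic Albanese complex, the motivic $\pi_0$ and the cancellation theorem
used there.

\section{Periods and transcendence: an algebraicity theorem}
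For $r>0$ we denote by $\Delta_r\subset\C^n$ the closed polydisc
$\max|z_i|\le r$. A function is holomorphic on $\Delta_r$ if it is so on a
neighbourhood. It has order $\ge t$ at a point if all its partial derivatives
of total order $<t$ vanish there.

\subsection{Duplication}
Let $W$ be a connected commutative algebraic group over $\C$ and let
$e\colon\C^n\to W(\C)$ be a holomorphic homomorphism.

\begin{lemma}\label{dup}
There are real numbers $0<r\le1$ and $\kappa\ge1$ with the following property.
Given finitely many rational functions $\phi_j$ on $W$, regular at $0$, there
is a constant $C$ such that for every $N=2^k$, $k\ge0$, we can write
\[\phi_j(e(Nz))=a_j(z)/b(z)\qquad\text{near }z=0,\]
where $a_j$ and $b$ are holomorphic and bounded by $\exp(CN^\kappa)$ on
$\Delta_r$, and $b(0)=1$.
\end{lemma}

\begin{proof}
Take coordinates $y_1,\dots,y_l$ on an affine neighbourhood of $0$, all
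vanishing at $0$. Put $y=(1,y_1,\dots,y_l)$ and $o=(1,0,\dots,0)$, and choose
$r$ so that $Y=y\circ e$ is holomorphic on $\Delta_r$. Finitely many functions
regular at $0$ can always be written as $A_j(y)/B(y)$, where $A_j$ and $B$ are
homogeneous polynomials of one degree $\ge2$ and $B(o)=1$. Applied to the
functions $y_i\circ[2]$, this gives a homogeneous polynomial map
$R\colon\C^{l+1}\to\C^{l+1}$, of some degree $d\ge2$, such that $R(o)=o$ and
$R(Y(z))$ is a non-zero multiple of $Y(2z)$ near $z=0$.

The map $Y_k=R\circ\dots\circ R\circ Y$ ($k$ factors $R$) is holomorphic on
$\Delta_r$ and $Y_k(0)=o$. By induction, $Y_k(z)$ is a non-zero multiple of
$Y(2^kz)$ near $z=0$. Choose $c\ge1$ with $\|R(v)\|\le c\|v\|^d$ for all $v$.
Then $c\|R(v)\|\le(c\|v\|)^d$, so that $c\|Y_k\|\le(c\|Y\|)^{d^k}$. Set
$\kappa=\log_2d$, so that $d^k=N^\kappa$. Now write $\phi_j=A_j(y)/B(y)$ as
above and take $a_j=A_j(Y_k)$ and $b=B(Y_k)$.
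\end{proof}

Note that $\kappa$ does not depend on the functions $\phi_j$.

\subsection{Schwarz lemma along a line}

\begin{lemma}\label{line}
Let $0<2\epsilon\le r\le1$. Let $E_1,\dots,E_n$ be sets of $S+1$ complex
numbers of modulus $\le\epsilon$, each containing $0$. Let
$g=\sum g_\beta z^\beta$ be holomorphic and bounded by $B$ on $\Delta_r$, of
order $\ge t$ at every point of $E_1\times\dots\times E_n$. Then
\[|g_\beta|\le B\,(2/r)^{(S+1)t}\,\epsilon^{St/n}\qquad\text{for }|\beta|=t.\]
\end{lemma}

\begin{proof}
We may assume $\beta_1\ge t/n$. Let $h(w)$ be the coefficient of
$z_2^{\beta_2}\cdots z_n^{\beta_n}$ in $g(w,z_2,\dots,z_n)$. By Cauchy's
inequality $|h(w)|\le Br^{\beta_1-t}$ for $|w|\le r$. Up to a constant, $h$ is
a derivative of $g$ of order $t-\beta_1$ restricted to the first axis, so it
has order $\ge\beta_1$ at each point of $E_1$. Its coefficient of
$w^{\beta_1}$ is $g_\beta$. The maximum principle for
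$h(w)/\prod_{x\in E_1}(w-x)^{\beta_1}$, evaluated at $w=0$, gives
\[|g_\beta|\le Br^{\beta_1-t}\,(2/r)^{(S+1)\beta_1}\,\epsilon^{S\beta_1},\]
which implies the claim.
\end{proof}

\subsection{Algebraicity}

\begin{thm}[Schneider, Lang, Waldschmidt]\label{alg}
Let $W$ be a connected commutative algebraic group over $K\subseteq\Qb$ and
let $V\subseteq\Lie W$ be a $K$-subspace. Assume that $V_\C$ is spanned over
$\C$ by vectors $\gamma$ with $\exp\gamma\in W(\Qb)$. Then $V=\Lie Z$ for a
connected algebraic $K$-subgroup $Z\subseteq W$.
\end{thm}

\begin{proof}
We may assume $n=\dim V\ge1$. Choose a basis $\gamma_1,\dots,\gamma_n$ of
$V_\C$ made of such vectors and put $e(z)=\exp(\sum z_i\gamma_i)$. The Zariski
closure $Z$ of $e(\C^n)$ is a connected subgroup of $W_\C$ with
$V_\C\subseteq\Lie Z$. It suffices to prove that $\dim Z\le n$. Indeed, then
$\Lie Z=V_\C$; a connected subgroup is determined by its Lie algebra, so $Z$
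is stable under $\Aut(\C/K)$ and descends to $K$.

Suppose that $\dim Z>n$. To reach a contradiction we may take for $K$ a number
field over which $W$, $V$ and the points $\exp\gamma_i$ are defined. Thus
$e(\Z^n)\subseteq W(K)$. Put $\mu=[K:\Q]$, let $r$ and $\kappa$ be given by
Lemma~\ref{dup}, and fix an integer
\[S\ge(\mu+1)\,n(n+2)\kappa,\qquad\text{with}\quad\Sigma=\{0,1,\dots,S\}^n.\]
As $W$ is quasi-projective, the finite set $e(\Sigma)$ lies in an affine open
$U$ defined over $K$. Let $x_0,\dots,x_m$ generate the $K$-algebra $\cO(U)$.
The functions $f_j=x_j\circ e$ are holomorphic on $\Omega=e^{-1}(U(\C))$,
which is connected, being the complement of a proper analytic subset of
$\C^n$. They generate the coordinate ring of $Z\cap U_\C$. So we may assume
that $f_0,\dots,f_n$ are algebraically independent, and we write
$f=(f_0,\dots,f_n)$.

A $K$-basis $\partial_1,\dots,\partial_n$ of $V$ gives invariant derivations
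of $\cO(U)$ and, through $e$, a basis of the constant vector fields on $\C^n$.
Multiply first the $x_j$, then the $\partial_i$, by positive integers so that
the values of the $f_j$ on $\Sigma$ lie in the ring of integers $\cO_K$ and
\[\partial_if_j=Q_{ij}(f_0,\dots,f_m)\quad\text{with}\quad
Q_{ij}\in\cO_K[X_0,\dots,X_m].\]
From now on $c$ denotes constants $\ge1$ which depend only on the choices made
so far and may change from one occurrence to the next.

\smallskip\noindent\emph{Size of derivatives.}
Let $t\ge1$ and let $P\in\Z[X_0,\dots,X_n]$ have degree $\le t$ and
coefficients of modulus $\le2^t$. For $s\in\Sigma$ and $|\alpha|\le t$ we claim
that
\begin{equation}\label{size}
\xi=(\partial^\alpha P(f))(s)\text{ lies in }\cO_K\text{ and its conjugates
have modulus}\le(ct)^t.
\end{equation}
Fix an embedding of $K$ in $\C$ and measure a polynomial by the sum of the
moduli of its coefficients; for $P$ this norm is at most $c^t$. The derivation
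$\sum_jQ_{ij}\,\partial/\partial X_j$ raises the degree by at most $c$ and
multiplies the norm by at most $c$ times the degree. After at most $t$ such
steps we have a polynomial over $\cO_K$ of degree $\le ct$ and norm
$\le(ct)^t$. Evaluating it at $(f_0(s),\dots,f_m(s))$ gives \eqref{size}.

\smallskip\noindent\emph{The auxiliary function.}
Let $\nu$ be a large integer and put $D=\nu^{n+1}$ and $T=\nu^{n+2}$, so that
$D^{n+1}=\nu T^n$. There are at least $2^{\nu T^{n+1}/(n+1)!}$ polynomials in
$X_0,\dots,X_n$ of degree $\le D$ with coefficients in $\{0,1,\dots,2^T\}$. To
each of them attach the family of numbers $\xi$ in \eqref{size}, for
$s\in\Sigma$ and $|\alpha|<T$. It has at most $cT^n$ members, each with at
most $(cT)^{\mu T}$ possible values, so at most $\exp(cT^{n+1}\log T)$
families occur. Since $\log T=o(\nu)$, two of the polynomials have the same
family. Let $P\ne0$ be their difference. Then $F=P(f)$ is not identically zero
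and has order $\ge T$ on $\Sigma$. Let $t\ge T$ be the least order of $F$ at a
point of $\Sigma$, let $s$ be a point where it is attained, and write
$F(s+z)=\sum F_\beta z^\beta$.

\smallskip\noindent\emph{Lower bound.}
Some $\xi=(\partial^\alpha F)(s)$ with $|\alpha|=t$ is non-zero. Its norm is a
non-zero integer, so \eqref{size} gives $|\xi|\ge(ct)^{-(\mu-1)t}$. The
$\partial_i$ are fixed linear combinations of the $\partial/\partial z_j$ and
$\beta!\le t^t$ for $|\beta|=t$, so $|\xi|\le(ct)^t\max_{|\beta|=t}|F_\beta|$.
Hence
\begin{equation}\label{lower}
\max_{|\beta|=t}|F_\beta|\ge(ct)^{-\mu t}.
\end{equation}

\smallskip\noindent\emph{Upper bound.}
Let $N$ be the largest power of $2$ with $N^\kappa\le t^{1/(n+2)}$. Since
$D\le t^{(n+1)/(n+2)}$, we have $DN^\kappa\le t$. Apply Lemma~\ref{dup} to the
translates of $x_0,\dots,x_n$ by $e(s)$, which gives $f_j(s+Nz)=a_j(z)/b(z)$
near $0$. As $\Sigma$ is finite, the constant $C$ can be taken independent of
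$s$. The function
\[g=b^D\,P(a_0/b,\dots,a_n/b)\]
is a polynomial in $b$ and the $a_j$. It is therefore holomorphic on
$\Delta_r$, where it is bounded by $c^t\exp(CDN^\kappa)$ and so by $c^t$. The
identity $g(z)=b(z)^DF(s+Nz)$ holds near $0$, hence on the connected set of
interior points $z$ of $\Delta_r$ with $s+Nz\in\Omega$. For large $\nu$ we
have $S/N\le r/2$, so $g$ has order $\ge t$ on the grid $N^{-1}(\Sigma-s)$.
Moreover $g_\beta=N^tF_\beta$ for $|\beta|=t$, because $b(0)=1$.
Lemma~\ref{line} with $\epsilon=S/N$, the inequality
$2N>t^{1/((n+2)\kappa)}$ and the choice of $S$ now give
\begin{equation}\label{upper}
\max_{|\beta|=t}|F_\beta|\le c^tN^{-St/n}\le c^t\,t^{-(\mu+1)t}.
\end{equation}
Together, \eqref{lower} and \eqref{upper} say that $t\le c$. This is absurd
for large $\nu$, as $t\ge\nu^{n+2}$.
\end{proof}

For use in Section~\ref{inv} we record:

\begin{cor}[Hermite, Lindemann]\label{HL}
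If $a$ and $\exp a$ are both algebraic numbers then $a=0$. In particular
$2\pi i$ is transcendental.
\end{cor}

\begin{proof}
If $a\ne0$, Theorem~\ref{alg} applies to the diagonal of
$\Lie(\G_a\times\G_m)$, with $\gamma=(a,a)$. It makes the functions $z$ and
$\exp z$ algebraically dependent, which they are not.
\end{proof}

\section{Periods of 1-motives: full faithfulness}
Let $K\subseteq\Qb$ and let $\M(K)$ be the category of Deligne 1-motives
$\sM=[\su\colon\sL\to\sG]$ over $K$. Here $\sG$ is a semiabelian variety and
$\sL$ is a lattice, that is, a free abelian group of finite rank with a
continuous Galois action. We also write $\sL$ for the group
$\sL(\Qb)=\sL(\C)$.

\subsection{Betti--de Rham realization}
We recall the construction from \cite[\S 10.1]{De}. The universal vector
extension $[\su^\natural\colon\sL\to\sG^\natural]$ of $\sM$ is functorial in
$\sM$. The group $\sG^\natural$ is an extension of $\sG$ by a vector group
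$\V(\sM)$, and $\su^\natural$ lifts $\su$. One has
\[T_\dr(\sM)=\Lie\sG^\natural,\qquad
T_\Z(\sM)=\{(\lambda,x)\in\Lie\sG^\natural_\C\times\sL\mid
\exp\lambda=\su^\natural(x)\}.\]
The second formula agrees with the usual one in terms of $\sG$, since $\exp$
is bijective on $\V(\sM)_\C$. The group $T_\Z(\sM)$ is free of finite rank,
and the period map $\varpi\colon(\lambda,x)\mapsto\lambda$ induces an
isomorphism \cite[10.1.8]{De}
\begin{equation}\label{per}
T_\Z(\sM)\otimes_\Z\C\xrightarrow{\ \sim\ }\Lie\sG^\natural_\C.
\end{equation}

Let $\Modc$ be the category of triples $(H_\Z,H_K,\omega)$, where $H_\Z$ is a
finitely generated abelian group, $H_K$ is a $K$-vector space and
$\omega\colon H_\Z\to H_K\otimes_K\C$ induces an isomorphism $\omega_\C$ on
$H_\Z\otimes\C$. Morphisms are pairs of linear maps compatible with $\omega$.
As in \cite[\S 2.5]{ABB} we put
\[T_\bdr(\sM)=(T_\Z(\sM),T_\dr(\sM),\varpi)\in\Modc.\]
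The contravariant realization $T_\drb(\sM)$ is by definition $T_\bdr$ of the
Cartier dual of $\sM$, with triples rewritten as $(H_K,H_\Z,\omega_\C^{-1})$.

By \eqref{per} the map $\varpi$ is injective. So is $\su^\natural$, because
$\su^\natural(x)=0$ means $(0,x)\in\Ker\varpi$. We may thus regard $\sL$ as a
subgroup of $\sG^\natural(\Qb)$ and identify $T_\Z(\sM)$ with
\[\Lambda_\sM=\exp^{-1}(\sL)\subseteq\Lie\sG^\natural_\C,\]
which spans $\Lie\sG^\natural_\C$. For a second 1-motive
$\sN=[\sv\colon\sF\to\sH]$, a morphism $T_\bdr(\sM)\to T_\bdr(\sN)$ is then
just a $K$-linear map
\begin{equation}\label{mor}
\varphi\colon\Lie\sG^\natural\to\Lie\sH^\natural\quad\text{such that}\quad
\varphi_\C(\Lambda_\sM)\subseteq\Lambda_\sN.
\end{equation}
A morphism $(f,g)\colon\sM\to\sN$ lifts to
$g^\natural\colon\sG^\natural\to\sH^\natural$, which restricts to $f$ on
$\sL$, and its realization is $\Lie g^\natural$.

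\subsection{Full faithfulness}

\begin{thm}[Andreatta, Barbieri-Viale, Bertapelle]\label{main}
For every subfield $K\subseteq\Qb$ the functors $T_\bdr$ and $T_\drb$ are
fully faithful on $\M(K)$.
\end{thm}

\begin{proof}
By the definition of $T_\drb$ it is enough to treat $T_\bdr$. If
$\Lie g^\natural=0$ then $g^\natural=0$, hence $g=0$ and $f=0$. This proves
faithfulness.

Let $\varphi$ be as in \eqref{mor} and let
$V\subseteq\Lie(\sG^\natural\times\sH^\natural)$ be its graph. The vectors
$(\lambda,\varphi_\C\lambda)$ with $\lambda\in\Lambda_\sM$ span $V_\C$, and
their exponentials lie in $\sL\times\sF$, so they are algebraic points. By
Theorem~\ref{alg}, $V=\Lie Z$ for a connected $K$-subgroup $Z$ of
$\sG^\natural\times\sH^\natural$.

The projection $Z\to\sG^\natural$ is an isomorphism on Lie algebras, hence is
surjective with finite kernel. A complex point of the kernel has the form
$(\exp\lambda,\exp\varphi_\C\lambda)$ with $\exp\lambda=0$. Then
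$\lambda\in\Lambda_\sM$, so $\exp\varphi_\C\lambda\in\sF$. As $\sF$ has no
torsion, the kernel is trivial. Therefore $Z$ is the graph of a
$K$-homomorphism
\[\psi\colon\sG^\natural\to\sH^\natural\quad\text{with}\quad\Lie\psi=\varphi.\]

We have $\psi(\sL)=\exp\varphi_\C(\Lambda_\sM)\subseteq\sF$, so $\psi$
restricts to a Galois equivariant map $f\colon\sL\to\sF$. Every homomorphism
from a vector group to a semiabelian variety is zero, so $\psi$ induces
$g\colon\sG\to\sH$. Thus $(f,g)$ is a morphism $\sM\to\sN$. Finally,
$\psi-g^\natural$ vanishes on $\sL$ and takes values in $\V(\sN)$, where
$\exp$ is injective. Its differential therefore vanishes on the spanning set
$\Lambda_\sM$, and $\Lie g^\natural=\Lie\psi=\varphi$.
\end{proof}

\begin{remark}
Morphisms of 1-motives respect the weight and Hodge filtrations. Hence
\cite[Lemmas 2.6.1 \& 2.6.2]{ABB}, which are steps in the original proof, are
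now consequences of Theorem~\ref{main}.
\end{remark}

\section{Grothendieck arithmetic invariants in degree one}\label{inv}
Here $K=\Qb$ and schemes are separated and of finite type over $K$. As in
\cite[\S 1]{ABB}, motivic and de Rham cohomology are taken for the
$\eh$-topology; on smooth schemes they agree with \'etale motivic cohomology
and with the usual de Rham cohomology \cite[Prop.~10.2.3]{BVK}. The comparison
isomorphism (see \cite[Chap.~3 \& 5]{HMS}) embeds $H^1_\dr(X)$ in
$H^1(X_\an,\C)$. Since $H^1(X_\an,\Z)$ has no torsion, the period cohomology of
\cite{ABB} in degree one is the intersection
\[H^{1,q}_\varpi(X)=H^1_\dr(X)\cap H^1(X_\an,(2\pi i)^q\Z).\]
For $q=0,1$ the period regulators
\[r^{1,0}_\varpi\colon H^1_\eh(X,\Z)\to H^{1,0}_\varpi(X),\qquad
r^{1,1}_\varpi\colon H^0_\eh(X,\G_m)\to H^{1,1}_\varpi(X)\]
are induced by $\Z\to\cO$ and by $\dlog$. The period conjecture asks that the
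regulator be surjective in each twist.

\subsection{Smooth schemes}
A smooth connected $K$-scheme $Y$ has an Albanese morphism $Y\to\sG$ to a
semiabelian variety, and this induces an isomorphism
$H^1(\sG_\an,\Z)\cong H^1(Y_\an,\Z)$ (see \cite{Se} and \cite{BVS}). The
following lemma extends \cite[Thm.~4.1 \& 4.2]{BC} and is contained in
\cite[\S 3]{ABB}.

\begin{lemma}\label{smooth}
Let $Y$ be smooth. Then $H^{1,q}_\varpi(Y)=0$ for $q\ne1$, and every element
of $H^{1,1}_\varpi(Y)$ is the class of $\dlog f$ for a unit $f$ on $Y$.
\end{lemma}

\begin{proof}
We may assume $Y$ connected. Let $W=\sG^\natural$ and $\Lambda=H_1(W_\an,\Z)$
be attached to the 1-motive $[0\to\sG]$. The maps $Y\to\sG\leftarrow W$ are
isomorphisms on integral $H^1$, hence on $H^1_\dr$. By \eqref{per}, invariant
forms identify $H^1_\dr(W)$ with the dual of $\Lie W$. A non-zero element of
$H^{1,q}_\varpi(Y)$ is thus a $K$-linear form $\ell\ne0$ on $\Lie W$ with
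$\ell(\Lambda)\subseteq(2\pi i)^q\Z$.

The group $\ell(\Lambda)$ has rank one, so by \eqref{per} the hyperplane
$\Ker\ell_\C$ is spanned by its intersection with $\Lambda$. By
Theorem~\ref{alg}, $\Ker\ell=\Lie Z$ for a connected subgroup $Z$. The
one-dimensional group $W/Z$ has complex points $\C/\ell(\Lambda)$, so it is
$\G_m$. If $\chi\colon W\to\G_m$ is the quotient map, then $\ell=m\dlog\chi$
with $m\in K^*$, and $\ell(\Lambda)=2\pi i\,m\Z$. By Corollary~\ref{HL} this
forces $q=1$ and $m\in\Z$. The character $\chi^m$ factors through $\sG$, and
we take for $f$ its pull-back to $Y$.
\end{proof}

\subsection{Arbitrary schemes and twists}
We can now recover the period conjecture in degree one
\cite[Thm.~3.2.4, Thm.~3.3.1 \& Cor.~3.4.2]{ABB}.

\begin{thm}\label{degone}
For any scheme $X$ over $\Qb$, the regulator $r^{1,1}_\varpi$ is surjective,
$r^{1,0}_\varpi$ is bijective, and $H^{1,q}_\varpi(X)=0$ for $q\ne0,1$.
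\end{thm}

\begin{proof}
By resolution of singularities there is an $\eh$-hypercovering
$X_\bullet\to X$ by smooth affine schemes. By descent it computes the
cohomology groups above and the comparison isomorphism. Let $\delta$ be the
simplicial differential, written multiplicatively on units. A class in
$H^1_\dr(X)$ is a pair $(\omega,a)\in\Omega^1(X_0)\oplus\cO(X_1)$ with
$d\omega=0$, $\delta\omega=da$ and $\delta a=0$, modulo the pairs
$(db,\delta b)$. Let $\Gamma$ be the graph with vertices $\pi_0(X_0)$ and
edges $\pi_0(X_1)$, and fix a spanning forest of $\Gamma$.

Let $\zeta\in H^{1,q}_\varpi(X)$. By Lemma~\ref{smooth} for $X_0$ we can
represent $\zeta$ by a pair $(\dlog f,a)$, with $f=1$ if $q\ne1$. The form
$\dlog(\delta f)=da$ has no residues, so $\delta f$ extends to a unit on a
smooth compactification of $X_1$. Hence $\delta f$ and $a$ are locally
constant: they are $K$-valued functions on the edges of $\Gamma$. Multiplying
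$f$ by a locally constant unit if $q=1$, and adding to $a$ the coboundary of a
locally constant function, we arrange that $\delta f=1$ and $a=0$ on the
forest.

Put $\tau=(2\pi i)^{1-q}$; note that $\tau\dlog f=\dlog f$ in all cases. As
$\tau\zeta$ lies in $H^1(X_\an,2\pi i\Z)$, its exponential in
$H^1(X_\an,\C^*)$ is trivial. In terms of the resolution
$\cO^*_\an\to\Omega^1_\an\to\cdots$ of $\C^*$, this exponential is the class
of $(\dlog f,\exp(\tau a))$. In degree one, a cocycle of global sections with
trivial class is a coboundary. So there is a holomorphic unit $g$ on $X_0$
with $\dlog g=\dlog f$ and $\delta g=\exp(\tau a)$. Then $g/f$ is locally
constant and $\delta(g/f)=1$ on the forest, hence on all of $\Gamma$. That is,
\[\exp(\tau a)=\delta f.\]

If $q=1$, Corollary~\ref{HL} gives $a=0$ and $\delta f=1$, so $f$ descends to
an element of $H^0_\eh(X,\G_m)$ with regulator $\zeta$. If $q\ne1$, then $f=1$
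and $a$ takes values in $K\cap(2\pi i)^q\Z$. For $q\ne0$ this group is zero,
and $\zeta=0$. For $q=0$ the cocycle $a$ is integral and defines a class in
$H^1_\eh(X,\Z)$ with regulator $\zeta$.

It remains to see that $r^{1,0}_\varpi$ is injective. Since $X_0$ is smooth,
$H^1_\et(X_0,\Z)=0$, so every class in $H^1_\eh(X,\Z)$ comes from an integral
cocycle $a$. If $(0,a)=(db,\delta b)$ then $b$ is locally constant. Normalized
to vanish at one vertex of each component of $\Gamma$, it takes integral
values, so the class of $a$ is zero.
\end{proof}

\begin{remark}
The explicit descriptions in \cite{ABB} follow by means of the geometric
results quoted there. One has $H^1_\eh(X,\Z)=H^1_\et(X,\Z)$, which is zero for
normal $X$ \cite[Lemma 12.3.2 \& Prop.~12.3.4]{BVK}. The Picard 1-motive
$\mathrm{R}^1\mathrm{Pic}(X)=[u_1^*\colon L_1^*\to G_1^*]$ realizes to
$H^1(X)(1)$ (see \cite{BVS} and \cite[Cor.~16.3.2]{BVK}). Theorem~\ref{main},
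applied to morphisms from $[\Z\to0]$ to this 1-motive, gives
$H^{1,1}_\varpi(X)\cong\Ker u_1^*$.
\end{remark}

\end{document}
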